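\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\AXXZOne}{\mathcal{A}^{\mathrm{XXZ}}_{\mathrm{NN+1}}}
\newcommand{\AHubd}{\mathcal{A}^{\mathrm{Hub}}_{\mathrm{NN+d}}}
\newcommand{\done}{\hfill$\square$}
\begin{document}

\title{One Extra Generator Gives Optimal Depth in Symmetry-Preserving Quantum Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A full dynamical Lie algebra guarantees that a variational circuit eventually explores its symmetry sector, but does not say at what depth. We determine this depth for two minimal circuits on an $N$-site ring: nearest-neighbor single excitations with one next-nearest-neighbor gate (XXZ model) or one double-excitation gate (Hubbard model) per layer. In every nontrivial sector of dimension $D$, without ancillas and for any gate order within the layer, $\Theta(D/N)$ layers are necessary and sufficient to prepare all real states exactly, and $\Theta(D^2/N)$ layers to realize all of $SO(D)$. We also obtain the leading constant for the tangent-space rank. At fixed density and beyond linear depth, all but a vanishing fraction of the parameters give independent directions until the rank saturates. Saturation occurs at $[1+O(1/N)]D/N$ layers for XXZ and $[1+O(1/N)]D/(2N)$ layers for Hubbard. A single non-Gaussian gate per layer is therefore enough to attain the parameter-counting limit.
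\end{abstract}

\maketitle

\textit{Introduction.---}
The variational quantum eigensolver (VQE) searches for a ground state among the outputs of a parametrized circuit~\cite{Peruzzo,Cerezo}. Symmetry-preserving gates keep this search in the correct sector~\cite{Gard}. Two questions then arise: which states of the sector can the circuit reach, and how deep must it be?

Reja~\cite{Reja} studied the first question for the XXZ and Hubbard rings. Nearest-neighbor (NN) single-excitation (SE) gates generate only a free-fermion dynamical Lie algebra (DLA). With one extra generator, numerical Lie closure on up to eight qubits gave the full $\mathfrak{so}(D)$, and twelve-qubit simulations showed a tangent-space rank that grows with depth. A sequel gives criteria for selecting such generators~\cite{Reja2}.

The algebraic question is by now well understood. Following earlier results on extensions of free fermions~\cite{Brod,Oszmaniec}, Stergiou and Sawaya proved that qubit exchange gates generate $\mathfrak{so}(D)$~\cite{Stergiou}. Liu and Li showed that one generator added to orbital rotations suffices at fixed total spin, and their maximal-spin case covers the XXZ algebra~\cite{LiuLi}. Less is known about depth. Saturation of the tangent-space rank defines overparametrization~\cite{Haug,Larocca}. Linear growth of the accessible dimension is known for generic two-qubit circuits, at a rate below the parameter count~\cite{Haferkamp}, and a constant slope up to saturation has been observed numerically in hardware-efficient circuits~\cite{Seksaria}. States of fixed particle number can be prepared with $O(D)$ elementary gates if the layout is unrestricted~\cite{LuoLi}. For fermionic circuits on $M$ modes with all Gaussian gates free, Wei, Liu, and Liu proved that states need $\Omega(D/M)$ non-Gaussian gates and unitaries need $\Omega(D^2/M)$. Their matching constructions use exponentially many ancillas~\cite{Wei}.

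In this Letter we find the optimal depth of both circuits of Ref.~\cite{Reja}, for all sizes $N\ge4$ and all nontrivial sectors. We determine it up to a constant factor for exact synthesis, and with its leading constant for overparametrization. Each layer has one non-Gaussian gate, so the result also attains the real, number-conserving analog of the bounds of Ref.~\cite{Wei} with no ancillas. Complete proofs are in the Supplemental Material.

\textit{Symmetry-preserving circuits with one extra generator.---}
After a Jordan--Wigner transformation, the XXZ ring has $s=1$ fermion species and the Hubbard ring has $s=2$. Species $\sigma$ has $N\ge4$ modes and $k_\sigma$ particles. Let $V$ be the real span of the occupation basis of this sector, and set
\begin{equation}
D=\prod_\sigma\binom{N}{k_\sigma},\qquad
\kappa=\min_\sigma\min\{k_\sigma,N-k_\sigma\}.
\end{equation}
We assume $\kappa\ge2$ for XXZ and $\kappa\ge1$ for Hubbard. In the remaining sectors the extra gate adds nothing to the NN gates.

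Within each species the SE generators are $L_{i,i+1}$, where $L_{ab}=c_a^\dagger c_b-c_b^\dagger c_a$. They generate the group $G=SO(N)^s$ of \emph{orbital rotations}. The ansatz $\AXXZOne$ adds a qubit SE gate on sites $1$ and $3$. Up to sign, its generator is
\begin{equation}
X=Z_2L_{13},\qquad Z_a=1-2n_a .
\end{equation}
The ansatz $\AHubd$ adds a double excitation on sites $1$ and $2$. With $K_{ab}=c_a^\dagger c_b+c_b^\dagger c_a$, its generator $X$ is one of
\begin{equation}
X_\pm=\tfrac12\left(L_{12}^\uparrow K_{12}^\downarrow\pm K_{12}^\uparrow L_{12}^\downarrow\right),
\end{equation}
for doublon transfer ($+$) or spin exchange ($-$). Thus $X$ acts on the first $w$ modes of each species, with $w=3$ for XXZ and $w=2$ for Hubbard.

A layer contains the $sN$ NN gates and $e^{\phi X}$, in an arbitrary order that is the same in all layers. A circuit of depth $N_L$ has $(sN+1)N_L$ independent angles $\bm\theta$ and prepares $\psi(\bm\theta)$ from an arbitrary fixed basis state $x_0$. All constants below are absolute.

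\textit{Depth of the Lie-algebra reconstruction.---}
By dimension counting, reaching every real state requires $N_L\ge(D-1)/(sN+1)$, and reaching all of $SO(D)$ requires $N_L\ge D(D-1)/[2(sN+1)]$. These bounds could be far from tight, because all but one gate per layer lie in a group of dimension only $O(N^2)$. In fact both have the correct order.

\medskip\noindent\textbf{Theorem 1.}
\emph{There is a constant $C$ such that $\AXXZOne$ and $\AHubd$}

(a) \emph{prepare every unit vector of $V$ exactly whenever $N_L\ge CD/N$;}

(b) \emph{realize every element of $SO(D)$ exactly whenever $N_L\ge CD^2/N$.}
\medskip

Part (b) implies that the DLA is $\mathfrak{so}(D)$ in all these sectors. The proof first shows that $J$ extra gates, separated by arbitrary orbital rotations, fit into $wJ+3N$ layers. It is then enough to count extra gates. Fixing the positions of all but two particles defines a subspace of dimension $\Theta(N^2)$, whose amplitudes form a matrix. An orbital rotation reduces this matrix to $O(N)$ nonzero entries, and $O(N)$ extra gates then clear the subspace without disturbing the rest of the state. Pikhurko's theorem on Tur\'an systems~\cite{Pikhurko} covers the sector with $O(D/N^2)$ such subspaces.

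\textit{Variational accessibility at finite depth.---}
Since $\psi$ is real and normalized, its derivatives are orthogonal to it. The tangent-space rank is therefore the rank of the Jacobian $\partial\psi/\partial\bm\theta$, which is also the rank of the quantum Fisher information. We write $r_T$ for its maximum over $\bm\theta$. By analyticity, this value is attained for almost every $\bm\theta$.

\medskip\noindent\textbf{Theorem 2.}
\emph{Let $\delta=1/N+1/\kappa^2$. There is a constant $C$ such that, at every depth,}
\begin{align}
r_T&\le\min\{D-1,\ (sN+1)N_L\},\label{eq:up}\\
r_T&\ge\min\{D-1,\ (1-C\delta)sNN_L-CN^2\}.\label{eq:low}
\end{align}
\emph{The smallest depth at which $r_T=D-1$ is}
\begin{equation}
N_L^*=[1+O(\delta)]\,\frac{D}{sN}.\label{eq:star}
\end{equation}

For $\kappa\to\infty$ and $N_L\gg N$, almost all parameters thus contribute independent directions until saturation. Without the extra gate the rank never exceeds $\sum_\sigma k_\sigma(N-k_\sigma)$. At half filling ($k_\sigma=N/2$), Stirling's formula gives
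\begin{equation}
N_L^{*,\rm XXZ}\simeq\sqrt{\frac2\pi}\,\frac{2^N}{N^{3/2}},\qquad
N_L^{*,\rm Hub}\simeq\frac{4^N}{\pi N^2},
\end{equation}
with relative error $O(1/N)$.

The slope comes from a matching of two counts. An extra gate acting on $sw$ freely chosen orbitals produces about $swN$ tangent directions, and the NN gates need $w$ layers to bring those orbitals to it. We show that the directions from different gates are almost all independent by two applications of the stationarity argument of Blomenhofer and Casarotti~\cite{BC}.

\textit{Interaction-independent accessibility.---}
The Hamiltonian accessibility $A_H$ of Ref.~\cite{Reja} is the fraction of the squared norm of $(H-\langle H\rangle)\psi$ that lies in the tangent space. For $N_L\ge N_L^*$ and almost every $\bm\theta$, the tangent space is all of $\psi^\perp$. Then $A_H=1$, whenever it is defined, for every real Hamiltonian on the sector, including all values of $J_z$ and $U/t$. For $N_L<N_L^*$ and any $\bm\theta$, some $z\perp\psi$ is orthogonal to the tangent space, and $H=|z\rangle\langle\psi|+|\psi\rangle\langle z|$ has $A_H=0$. Hence $N_L^*$ is exactly the depth at which accessibility ceases to depend on the Hamiltonian.

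Particular ground states can be approximated much earlier. For the half-filled twelve-site XXZ ring, $D=924$ and Eq.~\eqref{eq:up} forces $N_L^*\ge71$, whereas Ref.~\cite{Reja} reports near-unit fidelity at $N_L=32$.

\textit{Conclusions.---}
One extra generator per layer makes the XXZ and Hubbard circuits exactly universal over the reals at optimal order of depth. At fixed density, it also makes them overparametrized with asymptotically the fewest parameters possible, so richer connectivity cannot improve this count at leading order. The proofs never use the bond that closes the ring and apply to open chains as well. The leading constant in Theorem 1 remains open. We have not optimized the error constants, and the theorems make no claim about the efficiency of training.

\clearpage
\onecolumngrid
\begin{center}
{\large\bfseries Supplemental Material}
\end{center}

\section{From Extra Gates to Circuit Layers}

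An operator has \emph{cost} at most $J$ if it equals $g_Je^{\phi_JX}g_{J-1}\cdots e^{\phi_1X}g_0$ on $V$, with all $g_i\in G$. Cost is subadditive and is unchanged by inversion. Since $G$ contains the signed mode permutations of determinant one, the extra gate has cost one on any choice of distinct modes.

The first lemma adapts the triangular decomposition~\cite{Reck} and the compression of doped Gaussian circuits~\cite{Mele} to a prescribed layer.

\medskip\noindent\textbf{Lemma 1.}
\emph{An operator of cost $J$ is realized by $wJ+3N$ layers.}

\medskip\noindent\emph{Proof.}
Call $(i,i+1)$ bond $i$. A \emph{staircase} consists of rotations on bonds $N-1,\dots,1$, in this time order. Using only bonds $i\ge j$, it can map any unit vector on modes $j,\dots,N$ to mode $j$, for $j<N$. Hence $w$ staircases, the $j$th using only bonds $i\ge j$, map any orthonormal $w$-frame to modes $1,\dots,w$. Likewise $N-1$ staircases give any element of $SO(N)$.

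Write $g_0=g_0'h_0$, where $h_0$ consists of $w$ such staircases per species and $g_0'$ fixes modes $1,\dots,w$. The factor $g_0'$ commutes with $X$ and can be absorbed into $g_1$. Iterating brings the operator to the form
\begin{equation}
g\,e^{\phi_JX}h_{J-1}\cdots e^{\phi_1X}h_0,\qquad g\in G.\label{eq:normal}
\end{equation}

We now place these gates in the layers, treating each species separately and setting unused angles to zero. Put $\tau_{N-1}=0$. Put $\tau_i=\tau_{i+1}+1$ if bond $i$ precedes bond $i+1$ in the layer, and $\tau_i=\tau_{i+1}$ otherwise. Assign the bond-$i$ gate of layer $t+\tau_i$ to staircase $t$. Gates on adjacent bonds then occur in the same order as in the product of staircases.

Switch on $X$ in layers $N+w,N+2w,\dots,N+Jw$. For one of these gates, let $t_i$ be the last staircase whose bond-$i$ gate precedes it. Adjacent bonds alternate in time, so $t_i\le t_{i+1}\le t_i+1$. Therefore
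\[
t_w-w+i\le t_i\le t_w\qquad(i\le w).
\]
Use staircases $t_w-w+j$, $j=1,\dots,w$, for the factor $h$ that precedes this gate in Eq.~\eqref{eq:normal}. Its active gates on a bond $i\le w$ have $j\le i$, so they precede $X$. The gates of later staircases on these bonds follow $X$, and bonds $i>w$ commute with $X$. Since $t_w$ advances by $w$ between active $X$ gates, different factors $h$ use disjoint staircases. All noncommuting gates are thus ordered as in Eq.~\eqref{eq:normal}. The next $N-1$ staircases implement $g$. As $0\le\tau_i\le N-2$, every gate used lies in layers $1,\dots,wJ+3N$.\done

\section{Two-Level Rotations without Ancillas}

\noindent\textbf{Lemma 2.}
\emph{Any rotation in the plane of two basis states, acting trivially on all other basis states, has cost $O(N)$.}

\medskip\noindent\emph{Proof.}
We use a standard commutator rule~\cite{Barenco}:

\smallskip
$(*)$ If $A$ rotates disjoint coordinate planes and $B$ is diagonal with entries $\pm1$, then $ABA^{-1}B$ doubles the rotation in each plane on which $B$ has opposite signs, and is the identity elsewhere.
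\smallskip

For modes $a,b$ of one species, let $\zeta_{ab}=n_a-n_b$ and define the \emph{pair projector} $P_{ab}=n_a(1-n_b)=(\zeta_{ab}+\zeta_{ab}^2)/2$. A control $P$ is \emph{admissible} for the target pair $(p,q)$ if it does not involve $p,q$ (XXZ), or involves only the other species (Hubbard).

\emph{Step 1: bounded controls.}
For XXZ, $e^{\theta PL_{pq}}$ has cost one when $P=(1\mp Z_a)/2$, that is, $P=n_a$ or $1-n_a$. Call these controls elementary.

For Hubbard, $K_{12}L_{12}=-L_{12}K_{12}$, so $X_+$ and $X_-$ commute. They are exchanged by conjugation with $e^{\pi L_{12}^\uparrow/2}$. Their sum and difference are $L^\uparrow K^\downarrow$ and $K^\uparrow L^\downarrow$, and a rotation by $\pi/4$ turns $K_{ab}$ into $\pm\zeta_{ab}$. Thus $e^{\theta\zeta_{ab}L_{pq}}$ has cost at most two when the pairs belong to different species. Rule $(*)$ with $A=e^{\theta L_{pq}/2}$ and $B=e^{\pi\zeta_{ab}L_{qr}}$, $r\ne p,q$, gives the control $\zeta_{ab}^2$. Hence the control $P_{ab}$ has cost $O(1)$, and we call it elementary.

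In either model, let $P'$ be elementary and admissible. Let $r\ne p,q$ be a mode of the target species not involved in $P'$. The operator $B=e^{\pi P'L_{qr}}$ equals $Z_qZ_r$ where $P'=1$ and the identity elsewhere. Rule $(*)$ with $A=e^{\theta PL_{pq}/2}$ gives $e^{\theta PP'L_{pq}}$. Any admissible product of boundedly many pair projectors is therefore a control of cost $O(1)$.

At $\theta=\pi/2$ we obtain a \emph{controlled swap}. This is a signed permutation of the basis that exchanges the occupations of $p,q$ where $P=1$ and is the identity where $P=0$.

For Hubbard we also need swaps controlled by other modes of the same species. Choose a \emph{helper} pair $(a,b)$ in the opposite species, and set $A=e^{\pi\zeta_{ab}L_{pq}/4}$ and $B=e^{\pi PL_{ab}/2}$. Since $B\zeta_{ab}B^{-1}=(1-2P)\zeta_{ab}$,
\[
ABA^{-1}B^{-1}=e^{\pi P\zeta_{ab}L_{pq}/2}.
\]
This signed permutation preserves the occupations of the opposite species and is the identity where $P=0$. It is the required swap whenever the helper pair holds exactly one particle.

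\emph{Step 2: many controls.}
Let $P$ be an admissible product of $m\ge4$ disjoint pair projectors. We implement $e^{\theta PL_{pq}}$ at cost $O(m)$, using a number-conserving version of conditionally clean ancillas~\cite{Clean}. Group the pairs into blocks $1,\dots,M$ of two or three pairs. Let $\Pi_j$ be the product of the projectors of block $j$, and call the block \emph{bad} if $\Pi_j=0$. Define a signed permutation $\Lambda$ by two passes:
\begin{enumerate}
\item For $j=1,\dots,M-1$, swap the first pair of block $j$ if block $j+1$ is bad.
\item For $j=M-1,\dots,1$, swap the second pair of block $j$ if block $j+1$ is bad.
\end{enumerate}
Each instruction is an unconditional swap followed by a swap controlled on $\Pi_{j+1}$, so $\Lambda$ has cost $O(m)$. For Hubbard, use $(p,q)$ as the helper.

Consider a basis state with $\Pi_1=1$ and one particle on $(p,q)$. If no block is bad, $\Lambda$ changes no occupation. Otherwise let $j_0\ge2$ be the first bad block. The first pass leaves blocks below $j_0-1$ unchanged and spoils the first pair of block $j_0-1$. The second pass cannot repair that pair, so it spoils blocks $j_0-2,\dots,1$ in turn. Thus $\Pi_1=1$ holds after $\Lambda$ exactly when $P=1$ held before.

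Apply $(*)$ with $A=e^{\theta\Pi_1L_{pq}/2}$ and $B=\Lambda^{-1}e^{\pi\Pi_1L_{qr}}\Lambda$, where $r\ne p,q$ lies outside block $1$. On the two basis states of a plane of $A$, the map $\Lambda$ preserves the occupations of $p,q$ and moves the other occupations identically. So $B$ has opposite signs there exactly when $P=1$, and the result is $e^{\theta PL_{pq}}$.

\emph{Step 3: basis states $x,y$ that differ by one hop between $p$ and $q$.}
For XXZ, pair occupied with empty modes among the other $N-2$ modes until one kind is exhausted. At fixed particle number, the product $P$ of these pair projectors determines the configuration of those modes once $(p,q)$ holds one particle. Hence $PL_{pq}$ generates the required rotation.

For Hubbard, suppose the hop has spin $\downarrow$. The same pairing produces the controls $|x_\uparrow\rangle\langle x_\uparrow|$ and $|x_\downarrow\rangle\langle x_\downarrow|$. Choose $(a,b)$ singly occupied in $x_\uparrow$, and apply $(*)$ with
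\[
A=\exp\!\big(\tfrac\theta2|x_\uparrow\rangle\langle x_\uparrow|\otimes L^\downarrow_{pq}\big),\qquad
B=\exp\!\big(\pi L^\uparrow_{ab}\otimes|x_\downarrow\rangle\langle x_\downarrow|\big).
\]
Among the basis states moved by $A$, only $x$ has $B=-1$. Only the plane of $x,y$ is therefore rotated.

\emph{Step 4: arbitrary $x\neq y$.}
Arrange the modes on which they differ into same-species pairs $(p_i,q_i)$, with $p_i$ occupied only in $x$ and $q_i$ only in $y$. For each $i\ge2$, swap $(p_i,q_i)$ controlled on $P_{q_1p_1}$. If a helper is needed, choose one that is singly occupied in the current image of $y$. At cost $O(N)$, this fixes $x$ and takes $y$, up to sign, to a state one hop from $x$. Conjugating the rotation of Step 3 completes the proof.\done

\medskip
Call an operator \emph{pinned} if it fixes some basis state of $V$.

\medskip\noindent\textbf{Lemma 3.}
\emph{Every $g\in G$ is a product of at most $42$ pinned orbital rotations.}

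\medskip\noindent\emph{Proof.}
Divide the modes of a species into at most seven groups of size at most $N/4$. Block QR elimination writes an element of $SO(N)$ as at most $\binom72=21$ special orthogonal factors, each acting on two groups and hence on at most $N/2$ modes. The sector contains a basis state in which these modes are all empty or all occupied. The factor fixes that state.\done

\section{Exact Synthesis: Proof of Theorem 1}

Exchanging particles and holes in one species is a signed permutation of occupation states. It fixes each $L_{ab}$, and it sends $X$ to $-X$ (XXZ) or $X_\pm$ to $X_\mp$ up to sign (Hubbard). It therefore preserves cost, and we may assume $k_\sigma\le N/2$.

\emph{Reflections.}
For a unit vector $u$, let $R_u=1-2|u\rangle\langle u|$. For basis states $x,y$, Lemma 2 implements $R_xR_y$ at cost $O(N)$. If $W_i$ fixes the basis state $y_i$, it commutes with $R_{y_i}$, so
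\[
R_xW_iR_x=(R_xR_{y_i})\,W_i\,(R_{y_i}R_x).
\]
Consequently, if $W$ is a product of $O(1)$ pinned operators of cost $O(N)$, then
\begin{equation}
R_{Wx}R_x=W\,(R_xW^{-1}R_x)\quad\text{has cost }O(N).\label{eq:refl}
\end{equation}

\emph{Two-particle subspaces.}
Let $S$ consist of $k-2$ modes (XXZ), or of $k_\sigma-1$ modes of each species (Hubbard). Let $V_S$ be the span of the basis states in which $S$ is occupied. By the normal form of an antisymmetric matrix, or by the singular value decomposition, a unit vector $u\in V_S$ can be written as
\[
u=g\sum_{i=1}^{M}\lambda_i\,c_{a_i}^\dagger c_{b_i}^\dagger|S\rangle ,\qquad g\in G,\quad\lambda_i\in\mathbb R,\quad M\le N .
\]
The $a_i,b_i$ are distinct modes outside $S$. For Hubbard, the $a_i$ have spin $\uparrow$ and the $b_i$ have spin $\downarrow$.

Start from the basis state $x'$ of the first term. For $i=2,\dots,M$, rotate the orbitals $(a_1,a_i)$ and then swap $(b_1,b_i)$ controlled on $P_{a_ia_1}$. This moves any chosen part of the first amplitude to term $i$ and leaves terms $2,\dots,i-1$ unchanged. The sum is thus prepared, up to sign, at cost $O(N)$.

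Any $\lfloor N/2\rfloor-1$ consecutive steps involve at most $N/2$ of the modes $a_i$. They fix a basis state in which those modes are empty. Together with Lemma 3, this gives $u=\pm Wx'$ with $W$ as in Eq.~\eqref{eq:refl}. Hence $R_uR_x=(R_uR_{x'})(R_{x'}R_x)$ has cost $O(N)$ for every unit $u\in V_S$ and every basis state $x$.

\emph{Covering the sector.}
Let $\mathsf T(N,k,k-\rho)$ be the minimum number of $(k-\rho)$-subsets of an $N$-set such that every $k$-subset contains one of them. By averaging over subsets of the ground set, $\mathsf T(N,k,k-\rho)/\binom N{k-\rho}$ is nondecreasing in $N$. Pikhurko proved that for fixed $\rho$ its limit is at most $\mu_\rho/\binom k\rho$, with $\mu_\rho$ independent of $k$~\cite{Pikhurko}. For $k\le N/2$ it follows that
\[
\mathsf T(N,k,k-\rho)\le\mu_\rho\frac{\binom N{k-\rho}}{\binom k\rho}
=\mu_\rho\frac{\binom Nk}{\binom{N-k+\rho}\rho}=O\!\left(N^{-\rho}\binom Nk\right).
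\]
For $k=\rho$, the empty set alone gives this bound. Take $\rho=2$ for XXZ, and the product of two families with $\rho=1$ for Hubbard. In both cases $O(D/N^2)$ subspaces $V_S$ contain all basis states.

\emph{States.}
We map a target state to $x_0$ by treating these subspaces in turn. Choose a basis state $x\in V_S$, and let $v$ be the component of the current state in $V_S$. Unless $v$ is already a multiple of $x$, apply $R_uR_x$ with $u\propto R_xv-\|v\|x$. This sends $v$ to $\|v\|x$ and fixes $V_S^\perp$ pointwise. A two-level rotation then merges the amplitude of $x$ into $x_0$.

Apart from the amplitude of $x_0$, all amplitudes in $V_S$ are now zero and all others are unchanged. Earlier zeros therefore survive, even if the subspaces overlap. We end at $\pm x_0$, and one more two-level rotation fixes the sign. The inverse circuit prepares the target at cost $O(N)\cdot O(D/N^2)=O(D/N)$.

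\emph{Orthogonal matrices.}
Given orthonormal $u_1,u_2$, first map $u_1$ to $x_0$. Then map the image of $u_2$ to $\pm y$, for another basis state $y$, by the same procedure with $x_0$ deleted from the basis of every $V_S$. The second stage fixes $x_0$. Conjugating a two-level rotation of $x_0,y$ now gives any rotation of the plane of $u_1,u_2$ at cost $O(D/N)$. Every element of $SO(D)$ is a product of at most $D/2$ plane rotations, so it has cost $O(D^2/N)$.

Lemma 1 converts these costs into depths. Its term $3N$ is $O(D/N)$ because $D\ge\binom N2$.\done

\section{Tangent-Space Rank: Proof of Theorem 2}

The next lemma is a real version of the stationarity argument of Ref.~\cite{BC}. We include its proof.

\medskip\noindent\textbf{Lemma 4.}
\emph{Let a compact Lie group act orthogonally and irreducibly on $\mathbb R^d$. Let $T$ be a $\nu$-dimensional subspace whose translates form a connected manifold. Let $d_m$ be the largest dimension of a sum of $m$ translates, and put $\Delta_m=m\nu-d_m$. Then}

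(i) \emph{$\Delta_m\le\nu^2$ if $d_{m-1}<d$, and hence $d_m\ge\min\{d,m\nu-\nu^2\}$ for all $m$;}

(ii) \emph{$\Delta_m=0$ if $m\nu\le d-\nu^2$.}

\medskip\noindent\emph{Proof.}
By analyticity and connectedness, almost every $m$-tuple of translates attains $d_m$, with respect to the invariant measure. A generic translate $T_0$ thus meets a generic sum of $m-1$ others in dimension $\alpha_m=\Delta_m-\Delta_{m-1}$, and $0=\alpha_1\le\alpha_2\le\dots\le\nu$.

Suppose $\alpha_m=\alpha_{m+1}>0$. Adding a generic summand does not change $T_0\cap(T_1+\dots+T_{m-1})$, and by equality of dimensions neither does then removing an old summand. Replacing the summands one at a time gives
\[
T_0\cap(T_1+\dots+T_{m-1})=T_0\cap(T_1'+\dots+T_{m-1}')
\]
for almost all choices of the translates. By Fubini's theorem we may fix $T_0$ and the $T_i'$, and obtain a nonzero vector lying in $T_1+\dots+T_{m-1}$ for almost every tuple. The vectors with this property form an invariant subspace, which must be $\mathbb R^d$. Applying this to a basis gives $d_{m-1}=d$.

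If $d_{m-1}<d$, the positive terms among $\alpha_1,\dots,\alpha_m$ are therefore distinct. Their sum is at most $\nu(\nu+1)/2$, which proves (i). If $\Delta_m>0$, the $\nu+1$ numbers $\alpha_m,\dots,\alpha_{m+\nu}$ lie in $\{1,\dots,\nu\}$, so two consecutive ones agree. Then $d=d_{m+\nu-2}<m\nu+\nu^2$, which proves (ii).\done

\medskip
Equation~\eqref{eq:up} is the parameter count. For Eq.~\eqref{eq:low} we may assume that $N_L\ge3N$ and that $\kappa$ exceeds a large absolute constant, since otherwise the bound is trivial for large $C$. By Lemma 1, the ansatz realizes every operator of cost at most
\[
J=\lfloor(N_L-3N)/w\rfloor .
\]
If a smooth family of states produced by such operators has Jacobian rank $r$ at some point, then $r_T\ge r$. Indeed, some linear projection of the family to $\mathbb R^r$ covers an open set, and Sard's theorem applies to the same projection of $\psi(\bm\theta)$. We now construct a family of large rank.

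\emph{Double excitations.}
Let $T\subset V$ be spanned by the basis states obtained from $x_0$ by moving two particles to empty modes, one of each spin for Hubbard. Put $\nu=\dim T$ and $\kappa_\sigma=\min\{k_\sigma,N-k_\sigma\}$. Then $\kappa^2N^2/64\le\nu\le\prod_\sigma(\kappa_\sigma N)^2$. Also $\binom N{\kappa_\sigma}\ge(N/\kappa_\sigma)^{\kappa_\sigma}\ge2^{\kappa_\sigma-4}(N/\kappa_\sigma)^4$. Hence
\begin{equation}
\frac{N^2}{\nu}=O(\kappa^{-2}),\qquad
\frac{\nu^2}{D}\le\prod_\sigma\kappa_\sigma^8\,2^{4-\kappa_\sigma}=O(\kappa^{-2}).\label{eq:small}
\end{equation}

Let $G_0=\prod_\sigma SO(k_\sigma)\times SO(N-k_\sigma)$ rotate the occupied and the empty modes of $x_0$ separately. It fixes $x_0$ and acts irreducibly on $T$. To see this, note that for $\kappa\ge5$ its diagonal sign matrices assign distinct characters to the basis states of $T$, and its signed permutations act transitively on those states up to sign.

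The same argument shows that $O(N)^s$ acts irreducibly on $V$, including at half filling. Since $T$ is invariant under all sign changes of modes, its $O(N)^s$-translates are its $G$-translates and form a connected manifold. Lemma 4 therefore applies both to subspaces of $T$ under $G_0$ and to $T\subset V$. Below, $d_m$ and $\Delta_m$ refer to $T\subset V$.

\emph{Directions from one gate.}
In each species choose $w$ occupied modes $o_i$ and $w$ empty modes $f_i$ of $x_0$. Conjugate $X$ by an orbital rotation that takes mode $i$ to $(o_i+f_i)/\sqrt2$, and call the result $Y$. For Hubbard we may use $X_+$, since $X_-$ is conjugate to it. The operator $Y$ is antisymmetric and at most two-body, with one factor per spin for Hubbard. Thus
\[
Yx_0=v+\xi x_0,\qquad v\in T,\quad\xi\in\mathrm{Lie}(G),
\]
where $\xi x_0$ collects the single excitations. The vector $v$ has exactly two nonzero components:
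\begin{align*}
\text{XXZ:}&\quad(o_2,o_3)\to(f_1,f_2)\quad\text{and}\quad(o_1,o_2)\to(f_2,f_3);\\
\text{Hubbard:}&\quad o_2\to f_1\text{ in both species}\quad\text{and}\quad o_1\to f_2\text{ in both species}.
\end{align*}
Every chosen mode occurs in at least one component. So $L_{ab}v\ne0$ whenever $a$ is a chosen mode and $b$ is an unchosen mode of the same species and the same occupation in $x_0$. Different pairs $(a,b)$ give disjoint supports, because the three unchanged indices identify the original component. These vectors span a subspace $F\subset\mathrm{Lie}(G_0)v\subset T$ of dimension
\[
\nu_0=sw(N-2w).
\]
By Lemma 4(i), for each $j\ge0$ there are $h_1,\dots,h_j\in G_0$ such that $T(j)=\sum_ih_iF$ satisfies
\begin{equation}
\dim T(j)\ge\min\{\nu,\ j\nu_0-\nu_0^2\}.\label{eq:inner}
\end{equation}
In particular $T(\ell)=T$ for $\ell=\lceil\nu/\nu_0\rceil+\nu_0$.

\emph{Moving the directions while fixing $x_0$.}
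For $g\in G$, Lemma 3 gives $g=\prod_i\gamma_i$, where $\gamma_i$ fixes a basis state $y_i$. Let $Q_i$ be a two-level rotation, or the identity, with $Q_ix_0=y_i$. Set $\hat g=\prod_iQ_i^{-1}\gamma_iQ_i$. Then $\hat g$ fixes $x_0$ and has cost $O(N)$. Since $Q_i-1$ has rank at most two, $\hat g-g$ has rank at most $C_0=168$.

Given $g_1,\dots,g_M\in G$ and block lengths $j_1,\dots,j_M$, consider
\begin{equation}
\psi_\epsilon=\prod_{b=1}^M\Big[\hat g_b\Big(\prod_{i=1}^{j_b}h_{bi}\,e^{\epsilon Y}e^{-\epsilon\xi}\,h_{bi}^{-1}\Big)\hat g_b^{-1}\Big]x_0
=x_0+\epsilon\sum_{b,i}\hat g_bh_{bi}v+O(\epsilon^2)
\end{equation}
as a function of the $h_{bi}\in G_0$. Block $b$ has cost $j_b+O(N)$. By analyticity, $(\psi_\epsilon-x_0)/\epsilon$ converges together with its derivatives as $\epsilon\to0$. At the points $h_{bi}$ that define $T(j_b)$, and for small $\epsilon\ne0$, the rank is therefore at least
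\begin{equation}
\dim\sum_b\hat g_bT(j_b)\ \ge\ \dim\sum_bg_bT(j_b)-C_0M.\label{eq:rank}
\end{equation}
The span on the left lies in $x_0^\perp$. Appending a two-level rotation of $x_0$ and a basis state $z$, by an angle $\epsilon\beta$ with $\beta$ variable, adds $z$ to this span.

\emph{Counting.}
Choose an integer constant $C_1$ such that cost $C_1N$ pays for $\hat g$, $\hat g^{-1}$, and $C_0$ further two-level rotations. Put $\ell'=\ell+C_1N$. By Eq.~\eqref{eq:small},
\begin{equation}
\ell'\nu_0=\nu+O(N^2)=[1+O(\kappa^{-2})]\,\nu.\label{eq:eff}
\end{equation}
Write $J=m\ell'+j$ with $0\le j<\ell'$.

Suppose first that $d_m=D$. Take $m$ blocks of length $\ell$ with $\sum_bg_bT=V$. By Eq.~\eqref{eq:rank}, at most $C_0m$ basis states $z$ complete the span to $x_0^\perp$. Their cost is included in $m\ell'$, so $r_T=D-1$.

Suppose instead that $d_m<D$. Take $m$ blocks of length $\ell$ and one of length $j'=\max\{0,j-C_1N\}$, omitted if $j'=0$. Choose $g_1,\dots,g_{m+1}$ attaining $d_{m+1}$. The sum map $\bigoplus_bg_bT\to V$ has a kernel of dimension $\Delta_{m+1}$, and restricting the last summand to $g_{m+1}T(j')$ cannot enlarge it. Hence
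\[
r_T\ge m\nu+\dim T(j')-\Delta_{m+1}-C_0(m+1).
\]
Equations~\eqref{eq:inner} and \eqref{eq:eff} give $\dim T(j')\ge j\nu_0-O(N^2)$. By Lemma 4, either $\Delta_{m+1}=0$, or $m\nu>D-\nu^2-\nu$ and $\Delta_{m+1}\le\nu^2$. In both cases Eq.~\eqref{eq:small} gives $\Delta_{m+1}+C_0m=O(\kappa^{-2})\,m\nu$. Using Eq.~\eqref{eq:eff} again,
\[
r_T\ge[1-O(\kappa^{-2})]\,J\nu_0-O(N^2).
\]
Since $J\nu_0\ge s(N-2w)(N_L-3N-w)$, this proves Eq.~\eqref{eq:low}.

Finally, Eq.~\eqref{eq:up} gives the lower bound in Eq.~\eqref{eq:star}. If $C\delta\le1/2$, the upper bound follows from Eq.~\eqref{eq:low} and $N^2/D=O(\delta)$. If $C\delta>1/2$, it asserts only that $N_L^*=O(D/N)$, which follows from Theorem 1(a) and Sard's theorem.\done

\end{document}
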